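\documentclass[prr,aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\uparrow\downarrow}

\begin{document}

\title{Nonlinearly stable supersolids and striped boselets in spin-orbit-coupled
Bose-Einstein condensates with three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence and stability of supersolid stripes in the cubic-quintic
Gross-Pitaevskii equations of a spin-orbit-coupled Bose-Einstein condensate. A
sum-of-squares identity for the second variation of the energy controls all
Bogoliubov-de Gennes bands at once and gives nonlinear orbital stability on every
commensurate ring. At strong spin-orbit coupling $k_L$, and for any Rabi coupling
$\Omega=sk_L^2$ with $0<s<1$, the signs of two explicit coefficients decide between
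stability and modulational instability. For spin-independent interactions, stripes
with a purely cubic nonlinearity are unstable, whereas two-body attraction $g<0$
and three-body repulsion $\chi>0$ stabilize them at densities $\rho$ with
$(2+s^2)/(2+3s^2)<2\chi\rho/|g|<1$. The previously proposed balance point is the
upper edge of this window. An explicit part of the window is shown to be stable at
finite $k_L$. We also construct orbitally stable self-bound stripes (striped
boselets). For $s^2\ge2/3$ they exist with any prescribed norm, once $k_L$ is large
enough.
\end{abstract}

\maketitle

\section{Introduction}

Raman-induced spin-orbit coupling (SOC) gives a binary Bose-Einstein condensate
(BEC) a dispersion law with two minima~\cite{Lin}. When both are occupied, the
condensate forms stripes, which break the gauge and translational
symmetries~\cite{Ho,Li2012}. This supersolid and its excitations have been
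observed~\cite{JRLi,Chisholm}. Its spectrum is known from numerical solutions of the
Bogoliubov-de Gennes (BdG) equations~\cite{Li2013,Xia}, from an expansion in the
Rabi coupling~\cite{Martone}, and from an effective description as a mixture of two
dressed states~\cite{Lin,Chisholm}. In the standard theory of the repulsive gas, the
stripe phase requires the intraspecies repulsion to exceed the interspecies
one~\cite{Review}.

Attraction leads to self-bound stripes. These include solitons of the cubic
model~\cite{Achilleos} and droplets supported by the Lee-Huang-Yang (LHY)
correction~\cite{Sachdeva,Sanchez}, whose excitation spectra have recently been
computed in one dimension~\cite{Kaur}. A variational calculation indicates that the
LHY term also relaxes the above requirement on the couplings~\cite{Wu}. On the
rigorous side, periodic minimizers are known for a reduced phase-transition model of
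the stripes~\cite{Aftalion}. We are not aware of a stability proof for extended
stripes in the full coupled Gross-Pitaevskii equations (GPEs), even with cubic terms
alone.

Repulsive three-body interactions (R3BIs) offer another way to counter attraction,
and can produce the droplets called boselets~\cite{Bulgac}. Ravisankar
\textit{et al.}~\cite{Source} proposed that R3BIs suppress the modulational
instability (MI) of SOC BECs and support a stable supersolid. Their central example
has spin-independent couplings tuned to a balance condition, $X+Y=0$ in their
notation, and they find MI for $X+Y<0$. Their BdG matrix is that of a spatially
uniform state, and in this example the interactions drop out of it. The evidence
concerning modulated states comes from simulations.

Here we analyze the stripe itself in the same model and obtain three results. The
first is a sharp stability criterion at strong SOC, for arbitrary values of the four
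interaction constants. With spin-independent couplings it gives a window of stable
supersolids inside the region $X+Y<0$, which disappears without R3BIs. The second is
an explicit sufficient condition at finite SOC, which applies at the SOC and Rabi
strengths used in Ref.~\cite{Source}. The third is the existence of stable striped
boselets. In each case stability is proved for the nonlinear evolution, without
truncating the GPEs to two modes or to the lower band.

Section~\ref{sec:model} rewrites the model and constructs the stripes.
Section~\ref{sec:spectrum} treats their excitations and stability, and
Sec.~\ref{sec:boselets} deals with boselets. Experimental parameters are discussed
in Sec.~\ref{sec:exp}, and Sec.~\ref{sec:end} gives the conclusions.

\section{The mean-field model and its stripe solutions}
\label{sec:model}

\subsection{Governing equations}

The dimensionless untrapped GPEs of Ref.~\cite{Source} are
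$\ii\partial_t\Psi=\delta E/\delta\Psi^\dagger$, with
$\Psi=(\psi_\uparrow,\psi_\downarrow)^T$ and
\begin{equation}
E=\int\Big[\Psi^\dagger h\Psi+F(n)+\tfrac12B(n)S^2\Big]dx,\qquad
h=-\tfrac12\partial_x^2-\ii k_L\Sigma_z\partial_x+\Omega\Sigma_x .
\label{energy}
\end{equation}
Here $\Sigma_{x,z}$ are Pauli matrices, $n=\Psi^\dagger\Psi$, and
$S=\Psi^\dagger\Sigma_z\Psi$. In terms of the two-body constants $g,g_{\ud}$ and the
three-body constants $\chi,\chi_{\ud}$,
\begin{equation}
F=\frac{g_0n^2}{2}+\frac{\chi_0n^3}{3},\quad
g_0=\frac{g+g_{\ud}}2,\quad \chi_0=\frac{\chi+3\chi_{\ud}}4,\quad
B=\frac{g-g_{\ud}+(\chi-\chi_{\ud})n}{2}.
\end{equation}
The balance parameter of Ref.~\cite{Source} is $X+Y=2F''(1)$. Spin-independent
interactions, $g=g_{\ud}$ and $\chi=\chi_{\ud}$, correspond to $B\equiv0$. The
Sobolev space $H^1$ is an algebra in one dimension. Hence $H^1$ data give a unique
solution, which conserves $E$ and $\mathcal N=\int n\,dx$ and exists as long as it
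stays bounded in $H^1$.

We work in the two-minimum regime and set
\begin{equation}
s=\frac{\Omega}{k_L^2}\in(0,1),\qquad k_0=k_L\sqrt{1-s^2},\qquad
d=\frac{\pi}{k_0},\qquad \sigma=1+s,\qquad \kappa=\frac{1+s}{1-s}.
\end{equation}
The minima of the dispersion law lie at $\pm k_0$ and have energy
$\epsilon_0=-k_L^2(1+s^2)/2$. Introduce $\Phi=(\phi_1,\phi_2)^T$ by
$\psi_{\uparrow,\downarrow}=(\pm\phi_1+\ii\phi_2)/\sqrt2$. Then
$h=-\frac12\partial_x^2-k_LJ\partial_x-\Omega\,\mathrm{diag}(1,-1)$ is real, and it
factorizes:
\begin{equation}
h-\epsilon_0=\tfrac12D^\dagger D,\qquad
D=\partial_x+k_L\begin{pmatrix}0&-1-s\\1-s&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
The matrix
\begin{equation}
T=\begin{pmatrix}\sqrt{1+s}\,\cos k_0x&\sqrt{1+s}\,\sin k_0x\\
-\sqrt{1-s}\,\sin k_0x&\sqrt{1-s}\,\cos k_0x\end{pmatrix}
\end{equation}
satisfies $DT=0$ and $T'=-k_0TJ$. The substitution $\Phi=Ty$ therefore gives
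$D\Phi=Ty'$ and the exact representation
\begin{gather}
\mathcal E[y]\equiv E-\epsilon_0\mathcal N
=\int\Big[\tfrac12y'^\dagger Gy'+F(n)+\tfrac12(1-s^2)B(n)m^2\Big]dx,
\qquad n=y^\dagger Gy,\quad m=-\ii y^\dagger Jy,\label{Ey}\\
G=T^TT=1+sC,\qquad
C=\begin{pmatrix}\cos\varphi&\sin\varphi\\ \sin\varphi&-\cos\varphi\end{pmatrix},
\qquad\varphi=2k_0x.
\end{gather}
The eigenvalues of $G$ are $1\pm s$, and $G^{-1}=(1-sC)/(1-s^2)$.

\subsection{Construction of the stripes}

For functions of period $d$, let $\av f$ be the mean, $\|f\|=\av{|f|^2}^{1/2}$, and
$\Delta(f)=\|f-\av f\|$. If $\av f=0$, the Fourier series gives
\begin{equation}
\|f\|\le\|f'\|/(2k_0),\qquad \max|f|\le\|f'\|/k_0 .
\label{poinc}
\end{equation}
Let $e_1,e_2$ be the coordinate unit vectors. We seek a real stationary state
$y=\sqrt\rho\,z$, where $z=e_1+u$, with chemical potential $\epsilon_0+\mu$. It obeys
\begin{equation}
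(Gu')'=2VGz,\qquad V=F'(n)-\mu,\qquad n=\rho\,z^TGz.
\label{stat}
\end{equation}
For $0<r<1/(4\kappa)$, let $\mathcal K_r$ be the set of real $d$-periodic $u$ with
$u_1$ even, $u_2$ odd, $\av u=0$, and $\|u'\|\le k_0r$. This set is convex and compact
in the uniform norm. By Eq.~(\ref{poinc}), $|u|\le r$ on it, so the weight
$w=(Gz)_1$ is positive. Define $\mu=\av{wF'(n)}/\av w$. Then $\av{VGz}=0$, because
the first component vanishes by this definition and the second is odd. Suppose that
\begin{equation}
\kappa(1+r)\|V\|\le k_0^2r\qquad\text{for all }u\in\mathcal K_r,
\label{exist}
\end{equation}
which implies $\|VGz\|\le(1-s)k_0^2r$.

Map $u$ to the unique periodic zero-mean solution $\tilde u$ of
$(G\tilde u')'=2VGz$. The map is continuous and preserves the parities. Multiplying
the equation by $\tilde u$ gives
$(1-s)\|\tilde u'\|^2\le\|\tilde u'\|\,\|VGz\|/k_0$, so $\tilde u\in\mathcal K_r$.
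Schauder's theorem yields a fixed point, which is a smooth solution of
Eq.~(\ref{stat}). We call any such fixed point a stripe. It satisfies
\begin{equation}
|u|\le r,\qquad \|u\|\le r/2,\qquad |Gu'|\le(2+s)(1-s)k_0r .
\label{ubounds}
\end{equation}
For the last bound, write $Gu'=p+c$ with $\av p=0$ and $c$ constant. The condition
$\av{u'}=0$ gives $c=s\av{Cp}$, and Eq.~(\ref{poinc}) applies to $p$.

The density of the stripe is $\rho[1+s\cos2k_0x+O(r)]$, and
$|\av n/\rho-1|\le sr+r^2$. Up to these errors, $\rho$ is the mean density and $s$ is
the contrast. Condition~(\ref{exist}) is verified below in each case where it is
used.

\section{The excitation spectrum and stability of the stripes}
\label{sec:spectrum}

\subsection{The BdG equations and a stability test}

Replace $y$ by $y+v_++\ii v_-$, with real $v_\pm$. The quadratic part of
$\mathcal E-\mu\mathcal N$ is $Q_+[v_+]+Q_-[v_-]$, where
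\begin{gather}
Q_\pm[v]=\int\big[\tfrac12v'^TGv'+v^TU_\pm v\big]dx,\\
U_+=VG+2\rho F''(n)(Gz)(Gz)^T,\qquad
U_-=VG+2\rho(1-s^2)B(n)(Jz)(Jz)^T .
\end{gather}
The corresponding operators acting on $\Phi$ are
$L_\pm=h-\epsilon_0+(T^{-1})^TU_\pm T^{-1}$, and the BdG equations read
\begin{equation}
\omega\alpha=L_-\beta,\qquad\omega\beta=L_+\alpha.
\label{BdG}
\end{equation}
Each broken symmetry supplies a periodic solution of $(Gz_\pm')'=2U_\pm z_\pm$. The
gauge symmetry gives $z_-=z$. Translations give $\Phi'=-k_0\sqrt\rho\,Tz_+$, with
\begin{equation}
z_+=Jz-u'/k_0,\qquad |z_+-e_2|\le4r,\qquad Gz_+'=JGu'-2VGz/k_0 .
\label{zplus}
\end{equation}
The last equality follows from Eq.~(\ref{stat}), $G'=2k_0sJC$, and $CJ=-JC$.

We now apply a two-component form of Jacobi's ground-state substitution. Put
$e_+=e_1$ and $e_-=e_2$, and omit the index $\pm$ from $z_\pm$, $e_\pm$, $U_\pm$, and
$Q_\pm$ up to Eq.~(\ref{sos}). The vectors $z(x)$ and $e$ are independent at every
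point, so any perturbation can be written as $v=\theta(x)z+\eta(x)e$. Testing the
equation for $z$ against $\theta^2z+2\theta\eta e$ and subtracting the result from
$Q[v]$, we obtain
\begin{equation}
Q[v]=\int\big[\tfrac12P^TGP-\eta\theta'\,e^TGz'+\eta^2e^TUe\big]dx,\qquad
P=\theta'z+\eta'e .
\end{equation}
Define a number $a$, a periodic function $\Xi$, and a vector $b(x)$ by
\begin{equation}
a=\av{e^TUe},\qquad \Xi'=e^TUe-a,\quad\av\Xi=0,\qquad
b\cdot e=2\Xi,\quad b\cdot z=e^TGz' .
\label{ab}
\end{equation}
Integrating $\Xi'\eta^2$ by parts and completing the square gives
\begin{equation}
Q[v]=\int\Big[\tfrac12(P-\eta G^{-1}b)^TG(P-\eta G^{-1}b)
+\big(a-\tfrac12b^TG^{-1}b\big)\eta^2\Big]dx .
\label{sos}
\end{equation}
This identity holds on the line and on any ring whose length is a multiple of the
period $2d$ of $\Phi$. Its Hermitian version holds for Bloch functions on one cell.
Consequently, if
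\begin{equation}
a_\pm>\frac{\max|b_\pm|^2}{2(1-s)},
\label{test}
\end{equation}
then $Q_\pm\ge c\int(|\theta'|^2+|\eta'|^2+|\eta|^2)dx$, with $c>0$ independent of the
length of the system. Thus $L_\pm\ge0$, and the two symmetry modes are the only null
vectors. The terms $|\theta'|^2$ show that the superfluid phase and the position of
the lattice both have a positive stiffness.

Condition~(\ref{test}) has two further consequences, which together define what we
mean by a \emph{stable} stripe.

(i) \emph{The BdG frequencies are real in all bands and at all quasimomenta.} With
$j=\int\beta^\dagger\alpha\,dx$ over a cell, Eq.~(\ref{BdG}) gives $\omega j\ge0$ and
$\omega j^*\ge0$. If $j\ne0$, then $\omega^2\ge0$. If $j=0$, then
$L_+\alpha=L_-\beta=0$, so $\omega=0$.

(ii) \emph{On every commensurate ring, a solution of the GPEs that starts close to
the stripe in $H^1$ stays close for all time, up to a phase and a translation.} The
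operators $L_\pm$ have discrete spectra on the ring, so the second variation is
coercive in $H^1$ transversally to the symmetry orbit. Near that orbit, the excess of
the conserved functional $\mathcal E-\mu\mathcal N$ is therefore comparable to the
squared distance from the orbit. This is the standard Lyapunov argument~\cite{GSS}.

Property (i) also holds if $\partial_x^2$ in Eq.~(\ref{energy}) is replaced by the
two- or three-dimensional Laplacian, since a transverse wavenumber adds $q_\perp^2/2$
to both $L_\pm$.

\subsection{Stability and MI at strong SOC}

Fix $s$, $\rho$, and the four interaction constants, and let $k_L$ grow. This is the
regime in which the interaction energy is small compared with the recoil energy. The
function $V$ is bounded independently of $k_L$, so Eq.~(\ref{exist}) holds with
$r=O(k_L^{-2})$. Equations~(\ref{poinc}), (\ref{ubounds}), and (\ref{zplus}) then give
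$b_\pm=O(k_L^{-1})$. The relation $\av{Vw}=0$ implies the exact formulas
\begin{equation}
\av{VG_{11}}=-\av{V(Gu)_1},\qquad
\av{VG_{22}}=-2s\av{F'(n)\cos\varphi}-\av{V(Gu)_1}.
\label{VG}
\end{equation}
Inserting $n=\rho(1+s\cos\varphi)+O(k_L^{-2})$, we find $a_+\to2\rho K_d$ and
$a_-\to2\rho K_s$, where
\begin{equation}
K_d(\rho)=g_0\Big(1+\frac{s^2}2\Big)+2\chi_0\rho\Big(1+\frac{3s^2}2\Big),\qquad
K_s(\rho)=(1-s^2)B(\rho)-\frac{s^2}2F''(\rho).
\label{K}
\end{equation}
If both coefficients are positive, condition~(\ref{test}) holds for large $k_L$.

For the converse, fix a quasimomentum $q$, so that the perturbations contain the
momenta $q+(2l+1)k_0$ with integer $l$. Two eigenvalues of $h-\epsilon_0$ tend to
$\epsilon_q=(1-s^2)q^2/2$, and all others exceed a positive multiple of $k_L^2$. The
two-dimensional low-energy space approaches the span of $e^{\ii qx}Te_{1,2}$, and
these functions are orthonormal because $\av G=1$. The interaction terms are
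uniformly bounded. Eliminating the other modes from Eq.~(\ref{BdG}) by a Schur
complement therefore changes the remaining $4\times4$ matrix by $O(k_L^{-2})$,
analytically and uniformly for bounded $\omega$.

Averaging the equations for $z_\pm$ gives $\av{U_\pm z_\pm}=0$. It follows that
$\av{U_+}\to\mathrm{diag}(2\rho K_d,0)$ and $\av{U_-}\to\mathrm{diag}(0,2\rho K_s)$.
By Hurwitz's theorem for the reduced determinant, four exact BdG frequencies converge
to the roots of
\begin{equation}
\omega^2=\epsilon_q(\epsilon_q+2\rho K_d),\qquad
\omega^2=\epsilon_q(\epsilon_q+2\rho K_s).
\label{disp}
\end{equation}
A negative coefficient $K$ thus gives a nonreal frequency at each $q$ with
$0<\epsilon_q<2\rho|K|$, for large $k_L$. We have proved the following statement.

\medskip\noindent\textbf{Result 1.} \emph{Fix $0<s<1$, $\rho>0$, and any real
$g,g_{\ud},\chi,\chi_{\ud}$. For all sufficiently large $k_L$ there is a stripe with
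$r=O(k_L^{-2})$. It is stable if $K_d>0$ and $K_s>0$, and it is subject to MI if
either coefficient is negative.}\medskip

Without three-body terms and for $g_0,B>0$, the criterion becomes
$s^2<2B/(g_0+2B)$. This is the known low-density boundary of the stripe
phase~\cite{Ho,Li2012}, and Eq.~(\ref{disp}) has the form expected for a mixture of
dressed states~\cite{Chisholm}. Result 1 establishes this boundary as a stability
threshold of exact solutions.

\subsection{Stabilization by the three-body repulsion}

We turn to spin-independent interactions. For $\chi=0$ and $g\ne0$, the coefficients
$K_d=g(1+s^2/2)$ and $K_s=-gs^2/2$ have opposite signs, so the stripe of Result 1 is
unstable for either sign of $g$. For $\chi>0$, both are positive precisely when $g<0$
and
\begin{equation}
\frac{2+s^2}{2+3s^2}<\frac{\rho}{n_*}<1,\qquad n_*=\frac{|g|}{2\chi}.
\label{window}
\end{equation}
Below $n_*$ the net interaction is attractive, $F''<0$, which favors the density
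modulation and makes $K_s$ positive. The modulation enhances the three-body energy by
the factor $1+3s^2/2$ and the two-body energy by only $1+s^2/2$, which keeps $K_d$
positive. For $\rho=1$, the upper edge of the window is $X+Y=0$.

The window can also be controlled at finite $k_L$. Define
\begin{equation}
\Gamma=\chi\rho^2,\qquad \lambda=\frac{\kappa^4\Gamma}{k_0^2},\qquad
\tau=\frac{n_*-\rho}{\rho s^2},
\end{equation}
so that Eq.~(\ref{window}) reads $0<\tau<1/(1+s^2/2)$.

\medskip\noindent\textbf{Result 2.} \emph{Let $g=g_{\ud}<0$, $\chi=\chi_{\ud}>0$, and
$0<s<1$. A stable stripe exists whenever}
\begin{equation}
\lambda\le\tau\le\frac{1-5\lambda}{1+s^2/2}.
\label{explicit}
\end{equation}

This interval fills the window~(\ref{window}) as $k_L\to\infty$. As an example, take
the values $k_L=4$, $\Omega=1$, and $g=g_{\ud}=-2$ from Ref.~\cite{Source}, with
$\rho=1$. For $\chi\le1$ we have $\lambda<0.1036$ and $\tau=256(1/\chi-1)$, so the
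stripe is stable for $0.9982\le\chi\le0.9995$. The interval is narrow because $s=1/16$
and the relative width of the whole window is about $s^2$. That width grows to $40\%$
as $s\to1$.

To prove Result 2 we verify Eqs.~(\ref{exist}) and (\ref{test}).
Condition~(\ref{explicit}) implies $\lambda\le1/6$ and $0<\tau<1$. We use the
elementary inequalities $\sigma^2\le\kappa$, $5s\le\kappa$, and
$(1+s^2)(1+16s^2)\le\kappa^2$. The last one follows from
$\kappa^2=1+4s+8s^2+12s^3+16s^4+\dots$ and $4+12s^2\ge9s$. Choose
\begin{equation}
r=\frac{0.4\lambda s^2}{\kappa^2},\qquad\text{so that}\qquad
r<0.003,\quad \kappa r\le\frac{s}{75},\quad k_0^2r^2=0.16\,\lambda\Gamma s^4 .
\end{equation}

\emph{Existence.} Let $\xi=(n-n_*)/\rho$. Then $F'(n)=\Gamma\xi^2+\mathrm{const}$ and
$\rho F''(n)=2\Gamma\xi$. At $u=0$, $\xi$ equals $\xi_0=s\cos\varphi-\tau s^2$, with
$|\xi_0|\le\sigma s$. For $u\in\mathcal K_r$ we have
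$|\xi-\xi_0|\le(2+r)\sigma|u|$, whence
\begin{equation}
|\xi|\le1.03\sigma s,\qquad\|\xi-\xi_0\|\le1.002\sigma r,\qquad
\|\xi^2-\xi_0^2\|\le2.04\kappa sr\le0.03s^2 .
\label{xi}
\end{equation}
The weight satisfies $\Delta(w)/\av w\le(s/\sqrt2+\sigma r/2)/(1-\sigma r/2)\le s$.
The Cauchy-Schwarz inequality then gives $|\mu-\av{F'}|\le s\Delta(F')$. Since
$\Delta(\xi_0^2)^2=s^4/8+2\tau^2s^6\le s^4(1+16s^2)/8$, we get
\begin{equation}
\|V\|\le\sqrt{1+s^2}\,\Gamma\Delta(\xi^2)\le0.39\,\kappa\Gamma s^2 .
\label{Vbound}
\end{equation}
As $k_0^2r=0.4\kappa^2\Gamma s^2$, condition~(\ref{exist}) holds. We also record
\begin{equation}
|V|\le\Gamma\max\xi^2\le1.061\,\kappa\Gamma s^2,\qquad
|\av{V(Gu)_1}|\le\tfrac12k_0^2r^2=0.08\,\lambda\Gamma s^4 .
\label{aux}
\end{equation}

\emph{The form $Q_-$.} Here $e^TUe=VG_{22}$, and
$\av{\xi_0^2\cos\varphi}=-\tau s^3$. Equations~(\ref{VG}), (\ref{xi}), and
(\ref{aux}) give
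\begin{equation}
a_-\ge2\tau\Gamma s^4-2.04\sqrt2\,\kappa r\Gamma s^2-0.08\lambda\Gamma s^4
\ge(2\tau-1.24\lambda)\Gamma s^4\ge0.76\,\lambda\Gamma s^4 .
\end{equation}
Both $|2\Xi|\le2\sigma\|V\|/k_0$ and $|Gu'|$ are at most $2\sqrt{1-s}\,k_0r$, by
Eqs.~(\ref{exist}) and (\ref{ubounds}) and the inequality $(2+s)^2(1-s)\le4$. Solving
Eq.~(\ref{ab}) for $b_-$, we find
\begin{equation}
\frac{|b_-|^2}{2(1-s)}\le2k_0^2r^2\Big[1+\Big(\frac{1+r}{1-r}\Big)^2\Big]
\le0.65\,\lambda\Gamma s^4<a_- .
\end{equation}

\emph{The form $Q_+$.} Here $e^TUe=VG_{11}+4\Gamma\xi w^2$. The trigonometric
polynomial $\xi_0G_{11}^2$ has the mean $s^2[1-\tau(1+s^2/2)]$. Its three harmonics
have the amplitudes $s(1-2\tau s^2+3s^2/4)$, $s^2(1-\tau s^2/2)$, and $s^3/4$, so
$\Delta(\xi_0G_{11}^2)\le\sigma^2s/\sqrt2$. Moreover,
\begin{equation}
\|\xi w^2-\xi_0G_{11}^2\|\le\|(\xi-\xi_0)w^2\|+\|\xi_0(w+G_{11})(Gu)_1\|
\le1.01\sigma^4r\le0.41\lambda s^2 .
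\end{equation}
Together with Eqs.~(\ref{VG}), (\ref{explicit}), (\ref{Vbound}), and (\ref{aux}), this
yields
\begin{align}
a_+&\ge4\Gamma s^2\big[1-\tau(1+s^2/2)-0.43\lambda\big]\ge18.2\,\lambda\Gamma s^2,\\
\Delta(e^TUe)&\le\sigma\kappa\Gamma s\,[2.83(1-s)+0.28s+0.39s]
\le2.83\,\sigma\kappa\Gamma s .
\end{align}
Put $W=\kappa^2\sqrt{1-s}\,\Gamma s/k_0$. Since $\sigma\kappa=\kappa^2(1-s)$,
Eq.~(\ref{poinc}) bounds the first component of $b_+$ by $5.66W$.
Equations~(\ref{ubounds}), (\ref{zplus}), and (\ref{aux}) give
$|Gz_+'|\le(1.2+2.13)\,s\sqrt{1-s}\,W\le1.3W$. The second component of $b_+$ is
therefore at most $(1.3+5.66\times4r)W/(1-4r)\le1.4W$. Finally,
\begin{equation}
\frac{|b_+|^2}{2(1-s)}\le\frac{5.66^2+1.4^2}{2}\,\lambda\Gamma s^2
<17.1\,\lambda\Gamma s^2<a_+ ,
\end{equation}
which completes the proof of Result 2.

\section{The effect of interactions on self-bound stripes}
\label{sec:boselets}

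\subsection{The envelope and the condition for stable boselets}

We now consider states of finite norm $N$ on the line, with $g_0<0<\chi_0$. For a
fixed vector $y$, the quantity $y^\dagger Cy$ is a harmonic function of $\varphi$
with amplitude $(|y|^4-m^2)^{1/2}$. Averaging the interaction in Eq.~(\ref{Ey}) over
$\varphi$ gives the last two terms of the functional
\begin{equation}
\bar{\mathcal E}[y]=\int\Big[\frac{1-s^2}2|y'|^2+\bar F(|y|^2)
+\frac12K_s(|y|^2)m^2\Big]dx,\qquad
\bar F(\rho)=\frac{\bar g\rho^2}2+\frac{\bar\chi\rho^3}3,
\label{Ebar}
\end{equation}
where $\bar g=g_0(1+s^2/2)$ and $\bar\chi=\chi_0(1+3s^2/2)$.

For $y=Re_1$ with real $R$, this is the scalar cubic-quintic energy. Its infimum $I$
at norm $N$ is negative, and spatial dilation shows that the infimum is strictly
subadditive in $N$. By concentration-compactness~\cite{Lions}, any sequence of
nonnegative functions with norms tending to $N$ and energies tending to $I$ has a
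subsequence that converges in $H^1$, after translations, to a minimizer. The
Euler-Lagrange equation is solved by quadrature~\cite{Pushkarov}, and has exactly one
positive even decaying solution of norm $N$:
\begin{gather}
R^2(x)=\frac{\rho_\infty(1-\gamma^2)}
{1+\gamma\cosh\big(x\sqrt{8|\bar\mu|/(1-s^2)}\big)},\label{soliton}\\
\rho_\infty=\frac{3|\bar g|}{4\bar\chi},\qquad
\bar\mu=-\frac{3\bar g^2(1-\gamma^2)}{16\bar\chi},\qquad
\gamma=\mathrm{sech}\Big(N\sqrt{\frac{2\bar\chi}{3(1-s^2)}}\Big).\notag
\end{gather}
Its chemical potential is $\bar\mu<0$, and its peak density is
$\rho_N=\rho_\infty(1-\gamma)$. The next statement concerns the full GPEs.

\medskip\noindent\textbf{Result 3.} \emph{Fix $0<s<1$, $N>0$, and couplings with
$g_0<0<\chi_0$ such that $K_s>0$ on $[0,\rho_N]$. For all sufficiently large $k_L$
there is a nonempty set $\mathcal M\subset H^1(\mathbb R)$ of stationary states of
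norm $N$ that is orbitally stable: solutions starting close to $\mathcal M$ in $H^1$
stay close to it for all time. Each state in $\mathcal M$ has the density}
\begin{equation}
n(x)=R^2(x-x_0)\,[1+s\cos(2k_0x-\varphi_0)]+o(1)
\label{profile}
\end{equation}
\emph{for some $x_0$ and $\varphi_0$, with an error that vanishes uniformly as
$k_L\to\infty$.}\medskip

For spin-independent interactions the hypothesis is $\rho_N<n_*$. Since
$\rho_\infty=\frac32n_*(2+s^2)/(2+3s^2)$, it holds for every $N$ if and only if
\begin{equation}
s^2\ge2/3 .
\end{equation}
These boselets have a high contrast and develop a flat top at large $N$. For
$s^2<2/3$ the hypothesis holds when $\gamma>1-n_*/\rho_\infty$, that is, below an
explicit norm. In that case the extended stripe at the flat-top density $\rho_\infty$
is unstable by Result 1, so $2/3$ is the sharp threshold for the bulk.

\subsection{Existence and stability in the full equations}

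To prove Result 3, choose $\rho_1>\rho_N$ with $K_s>0$ on $[0,\rho_1]$, and let
$\mathcal A=\{y\in H^1:\max|y|^2\le\rho_1\}$. Let $I_L$ be the infimum of $\mathcal E$
over $\mathcal A$ at $\mathcal N=N$. It is finite, because on $\mathcal A$ the
interaction energy is bounded by a constant times $\mathcal N$. By a \emph{profile}
we mean a function $R(x-x_0)c$, where $c$ is a real unit vector times a phase. Steps
(i) and (ii) use standard ideas of homogenization~\cite{BLP}, and step (iv) is the
argument of Cazenave and Lions~\cite{CL}.

(i) \emph{States of low energy are close to a profile.} Consider a sequence
$y\in\mathcal A$ with $k_L\to\infty$, $\mathcal N[y]\to N$, and
$\limsup\mathcal E[y]\le I$. It is bounded in $H^1$. Let $\tilde y$ be the part of
$y$ with wavenumbers $|q|<k_0$, so that $y-\tilde y\to0$ in $L^2$ and in $L^\infty$.
Apply the inequality
$y'^\dagger Gy'\ge2\,\mathrm{Re}\,p^\dagger y'-p^\dagger G^{-1}p$ with
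$p=(1-s^2)\tilde y'$. The integral of $p^\dagger Cp$ vanishes, because $C$ contains
only the wavenumbers $\pm2k_0$. Hence
\begin{equation}
\int y'^\dagger Gy'\,dx\ge(1-s^2)\int|\tilde y'|^2dx .
\end{equation}
The oscillating terms in the norm and in the interaction energy are $O(1/k_0)$, as
one integration by parts shows. Therefore $\int|\tilde y|^2dx\to N$ and
$\limsup\bar{\mathcal E}[\tilde y]\le I$.

For large $k_L$ the last term of $\bar{\mathcal E}[\tilde y]$ is nonnegative. Also,
$|\tilde y'|\ge\big||\tilde y|'\big|$. It follows that $|\tilde y|$ is a minimizing
sequence for the scalar problem, and that $\int m^2dx$ and
$\int[|\tilde y'|^2-(|\tilde y|')^2]dx$ tend to zero. After translations and along a
subsequence, $|\tilde y|\to R$ in $H^1$ and $\tilde y$ converges weakly to some
$Rc(x)$ with $|c|=1$. The norms converge, so this convergence is strong in $L^2$, and
hence in $L^\infty$. Weak lower semicontinuity gives
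$\int(R'^2+R^2|c'|^2)dx\le\int R'^2dx$, so $c$ is constant. Since $m=0$ in the limit,
$c$ is real up to a phase.

We conclude that for every $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such
that, for all large $k_L$,
\begin{equation}
y\in\mathcal A,\ \ |\mathcal N-N|\le\delta,\ \ \mathcal E\le I+\delta
\quad\Longrightarrow\quad
y\text{ is within $\varepsilon$ of a profile in $L^2$ and $L^\infty$.}
\label{close}
\end{equation}
We take $\varepsilon<(\sqrt{\rho_1}-\sqrt{\rho_N})/2$, so that these states lie in
the interior of $\mathcal A$.

(ii) \emph{Such states exist.} Take $y=Re_1+R'\zeta$, where $\zeta$ is the periodic
zero-mean solution of $\zeta'=-sCe_1$. Then $y'=R'(1-sC)e_1+O(1/k_0)$ in $L^2$, and
$\av{(1-sC)G(1-sC)}=1-s^2$. After normalization to $N$, the energy of this state
tends to $I$. Thus $I_L<I+\delta/2$ for large $k_L$.

(iii) \emph{Minimizing sequences are compact.} Fix such a $k_L$. Let
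$y_j\in\mathcal A$ satisfy $\mathcal N[y_j]\to N$ and $\mathcal E[y_j]\to I_L$.
Translate each $y_j$ by a multiple of $d$, so that the center of its profile in
Eq.~(\ref{close}) lies in $[0,d]$. Along a subsequence the profiles converge, and
$y_j$ converges to some $y$ weakly in $H^1$ and locally uniformly. The limit $y$ is
within $\varepsilon$ of the limiting profile. For large $j$, the remainder
$v_j=y_j-y$ is at most $3\varepsilon$ in $L^2$ and $L^\infty$.

Terms containing both $y$ and $v_j$ vanish in the limit, so the norm and the energy
split into the contributions of $y$ and $v_j$. Put
$\nu=N-\mathcal N[y]=\lim\mathcal N[v_j]=O(\varepsilon^2)$. We have
$\mathcal E[v_j]\ge-c_1\varepsilon^2\mathcal N[v_j]$, with $c_1$ independent of $k_L$.
Hence
\begin{equation}
\mathcal E[y]\le I_L+c_1\varepsilon^2\nu .
\label{split}
\end{equation}
Let $E_2$ and $E_3$ be the two- and three-body energies of $y$. For
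$1\le\vartheta\le N/(N-\nu)$ and small $\varepsilon$, the state $\sqrt\vartheta\,y$
lies in $\mathcal A$, and
\begin{align}
\frac{d}{d\vartheta}\mathcal E[\sqrt\vartheta\,y]
&=\mathcal E[y]+E_2+2E_3+O(\varepsilon^2)\notag\\
&\le I+\int\Big(\frac{\bar gR^4}2+\frac{2\bar\chi R^6}3\Big)dx
+O(\varepsilon+k_0^{-1})=\bar\mu N+O(\varepsilon+k_0^{-1}).
\end{align}
The right-hand side is below $\bar\mu N/2$ for small $\varepsilon$ and large $k_L$.
Integration over $\vartheta$ gives $I_L\le\mathcal E[y]-|\bar\mu|\nu/2$. We choose
$\varepsilon$ at the outset so that also $c_1\varepsilon^2<|\bar\mu|/2$. Then
Eq.~(\ref{split}) forces $\nu=0$ and $\mathcal E[y]=I_L$. Thus $v_j\to0$ in $L^2$ and
$\mathcal E[v_j]\to0$, which implies $y_j\to y$ in $H^1$.

Let $\mathcal M$ be the set of minimizers. They are interior points of $\mathcal A$,
so they solve the stationary GPEs. Equation~(\ref{profile}) follows from
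Eq.~(\ref{close}), because $\varepsilon$ can be taken arbitrarily small as $k_L$
grows.

(iv) \emph{The set $\mathcal M$ is stable.} A solution starting close enough to
$\mathcal M$ satisfies the bounds on $\mathcal N$ and $\mathcal E$ in
Eq.~(\ref{close}) at all times. It therefore cannot reach the boundary of
$\mathcal A$, and it exists globally. If $\mathcal M$ were unstable, there would be
solutions with initial data approaching $\mathcal M$ whose values at some times $t_j$
remain a fixed distance from $\mathcal M$. By the conservation laws, these values
form a sequence of the type considered in step (iii). A subsequence must then
approach $\mathcal M$, which is a contradiction. This proves Result 3.

\section{Prospects for an experiment}
\label{sec:exp}

Reference~\cite{Source} proposes a $^{39}$K condensate with the transverse frequency
$\omega_\perp/2\pi=300$~Hz and the dimensionless couplings $g\approx-2$ and
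$\chi\sim1$. We take these couplings as given. Counterpropagating Raman beams at
$769$~nm have the recoil frequency $8.7$~kHz, which corresponds to $k_L\approx7.6$.

For $k_L=7.6$, $s=1/4$, $g=-2$, $\chi=1$, and $\rho\le1$, one has $\lambda<0.143$.
Result 2 then guarantees stable stripes with a contrast of about $25\%$ for
$0.984\le\rho\le0.991$. The limiting window~(\ref{window}) is $0.943<\rho<1$. Its two
edges can be distinguished by Bragg spectroscopy. In the strong-SOC limit,
Eq.~(\ref{disp}) gives the sound velocities $c_{d,s}=[(1-s^2)\rho K_{d,s}]^{1/2}$, so
the density mode softens at the lower edge and the spin mode at the upper one.
Three-body losses, which Eq.~(\ref{energy}) omits, will limit the time that the gas
spends in the window.

\section{Conclusions and outlook}
\label{sec:end}

We have proved that R3BIs stabilize exact supersolid solutions of the SOC GPEs in a
region of parameters with nonempty interior, even when the interactions do not depend
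on spin. The region is given by the signs of the coefficients~(\ref{K}) at strong
SOC, and it contains the explicit range~(\ref{explicit}) at finite SOC. Stability
holds for all BdG bands and for the nonlinear evolution on commensurate rings. The
spectral statement extends to two and three dimensions with Raman SOC, a direction
raised in Ref.~\cite{Source}. The same mechanism yields orbitally stable striped
boselets.

These states are local minima of the energy and need not be ground states. For
spin-independent interactions, a long plane-wave droplet has the energy per particle
$-3g^2/(16\chi)$ relative to $\epsilon_0$, which is below the value
$-3\bar g^2/(16\bar\chi)$ of a long striped one. The thresholds on $k_L$ in Results 1
and 3 are not explicit, and the latter depends on $N$. The admissible size of a
perturbation on a ring may depend on the ring's length. Nonlinear stability of an
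infinite stripe against localized perturbations remains open here. The
identity~(\ref{sos}) may provide the spectral input for the method recently developed
for such problems in Ref.~\cite{Bukieda}.

\end{document}
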